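\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\title[A short construction of $r$-Bohr sets]{A short construction of recurrence and
non-recurrence sets for products of rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of positive integers is $r$-Bohr if it is recurrent for every product of $r$
rotations of the circle. Grivaux and Roginskaya showed that certain unions of finite
arithmetic progressions are $r$-Bohr but not $(2^{r-1}+1)$-Bohr. We give a short proof of
their theorem which uses only Dirichlet's box principle and a dimension count. It needs
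neither a quantitative Kronecker theorem nor an induction on $r$. All the parameters are
given by closed formulas, and $2^{r-1}+1$ is replaced by the optimal value $r+1$.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with sets of integers along which rotations return close to the identity.
Let $f$ be a continuous self-map of a compact metric space $(X,d)$. A set $S$ of positive
integers is \emph{recurrent for} $f$ if, for every $\varepsilon>0$, one has
$d(f^n(x),x)<\varepsilon$ for some $x\in X$ and some $n\in S$. It is a \emph{recurrence
set} if it is recurrent for all such maps. It is \emph{$r$-Bohr} if it is recurrent for all
products of $r$ rotations of the unit circle $\T$, that is, if
\[
\inf_{n\in S}\ \max_{1\le i\le r}|\lambda_i^n-1|=0
\quad\text{for all }(\lambda_1,\dots,\lambda_r)\in\T^r,
\]
and it is \emph{Bohr} if it is $r$-Bohr for every $r$. Clearly an $(r+1)$-Bohr set is
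$r$-Bohr.

\smallskip
Much of the interest in these notions comes from the following problem, which goes back to
Veech \cite{Ve} and was popularized by Katznelson \cite{K}.

\begin{question}\label{q}
Is every Bohr set a recurrence set?
\end{question}

As far as we know it is still open. Its history, and positive answers in special cases,
can be found in \cite{GKR}, \cite{Gri} and \cite{HKM}. Katznelson showed that no fixed
number of rotations is enough to test the Bohr property.

\begin{theorem}[\cite{K}]\label{thK}
Let $1,\theta_1,\dots,\theta_{r+1}$ be linearly independent over $\Q$ and let
$0<\delta<1$. The set of all $n\ge1$ with $\min_j|e^{2\pi i n\theta_j}+1|<\delta$ is
$r$-Bohr but not $(r+1)$-Bohr.
\end{theorem}

These sets have positive density. Grivaux and Roginskaya found examples of a different
nature, which are sparse and consist of finite arithmetic progressions. The following is
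the main theorem of their paper.

\begin{theorem}[\cite{GR}]\label{thGR}
For every $r\ge1$ there is a set which is $r$-Bohr but not $(2^{r-1}+1)$-Bohr, and which is
the union over $N\ge1$ of the blocks
\begin{gather*}
\{H_Nq+1\ ;\ 1\le q\le Q_N\},\qquad \{H_N\Delta_{N,\varnothing}\},\\
\{H_N\Delta_{N,A}(L_Nj+1)\ ;\ 1\le j\le\Theta_N\},\qquad
\varnothing\ne A\subseteq\{1,\dots,r-1\}.
\end{gather*}
Here $(L_N)$ is a rapidly growing sequence of integers, and the integers $\Delta_{N,A}$,
$\Theta_N$, $Q_N$ depend on $(L_N)$. The sequence of integers $(H_N)$ is independent of
the other parameters, apart from having to grow fast enough.
\end{theorem}

The proof in \cite{GR}, which is the only one we know of, rests on a quantitative
Kronecker theorem of Kannan and Lov\'asz \cite{KL}. It treats $r=1$ and $r=2$ separately,
and continues with an induction in which each step calls on the case $r=2$, introduces new
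tolerances, and doubles the number of sets $A$. Our purpose is to replace all this by one
application of the pigeonhole principle to a chain of subspaces of $\R^r$. We obtain a more
precise statement.

\begin{theorem}\label{main}
Let $r\ge1$, let $(L_N)_{N\ge1}$ be any sequence of integers with $L_N\ge2$, and put
\[
D_N=L_N\cdot(N^r)!\qquad\text{and}\qquad Q_N=(ND_N^{\,r})^r .
\]
Given positive integers $H_N$, let $S$ be the union over $N\ge1$ of the $r+1$ blocks
\begin{align*}
B_{N,0}&=\{H_Nq+1\ ;\ 1\le q\le Q_N\},\\
B_{N,i}&=\{H_ND_N^{\,i}(L_Nj+1)\ ;\ 1\le j\le Q_N\},\qquad 1\le i\le r-1,\\
B_{N,r}&=\{H_ND_N^{\,r}\}.
\end{align*}
\begin{enumerate}
\item Whatever the integers $H_N$ are, $S$ is $r$-Bohr.
\item If $H_1\ge6$ and $H_{N+1}\ge12D_N^{\,r}Q_NH_N$ for all $N$, then $S$ is not
$(r+1)$-Bohr. More precisely, there are $\mu_0,\dots,\mu_r\in\T$ such that
$|\mu_i^n-1|\ge1$ for all $i$, all $N$ and all $n\in B_{N,i}$.
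\end{enumerate}
\end{theorem}

Theorem \ref{thGR} follows at once. Take $(L_N)$ growing as fast as desired,
$\Theta_N=Q_N$ and $\Delta_{N,A}=D_N^{\,r-|A|}$. The set described in Theorem \ref{thGR}
is then exactly $S$, and $r+1\le2^{r-1}+1$.

\smallskip
Several ingredients of the proof are not new. The shape of the blocks comes from
\cite{GR}, as does the use of a factorial to absorb the denominator given by Dirichlet's
principle. The non-recurrence argument is a variant of the nested intervals argument used
there. Taking the span of the short vectors of a lattice, and rounding coordinates in it,
are classical devices of the geometry of numbers (see \cite{Si}). Arguments which step
through the dimensions of subtori are familiar in quantitative equidistribution, see for
instance \cite{GT} and \cite[Section 4]{GK}. Our contribution is Lemma \ref{key} and its
proof. No result from these works is used.

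\smallskip
Sections \ref{rec} and \ref{nonrec} prove the two assertions of Theorem \ref{main}.
Section \ref{final} contains some comments on the parameters and on Question \ref{q}.

\smallskip
For $x\in\R^r$ we write $|x|=\max_i|x_i|$ and $\|x\|=\min_{p\in\Z^r}|x-p|$. Since
$|e^{2\pi it}-1|=2\sin(\pi\|t\|)$ for real $t$, a set $S$ is $r$-Bohr if and only if
$\inf_{n\in S}\|n\alpha\|=0$ for every $\alpha\in\R^r$.

\section{Proof of Theorem \ref{main}: recurrence}\label{rec}

We use \emph{Dirichlet's principle} in the following form: for $x\in\R^r$ and an integer
$M\ge1$, there is an integer $m$ with $1\le m\le M^r$ and $\|mx\|\le1/M$. Indeed, two of
the points $0,x,\dots,M^rx$ lie, modulo $\Z^r$, in the same one of $M^r$ cubes of side
$1/M$.

\smallskip
Fix an integer $K\ge1$. The idea is visible when $r=1$. If a rational number $x$ has
denominator at least $K$, its multiples are $1/K$-dense modulo $1$; otherwise $K!\,x$ is an
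integer. When $r\ge2$ the two behaviours may occur together, in different directions, and
we keep track of the directions of the first kind. For $x\in\R^r$, let
\[
V(x)=\operatorname{span}_{\R}\{v\in\Z x+\Z^r\ ;\ |v|\le1/K\}.
\]

\begin{lemma}\label{short}
Let $x\in\R^r$.
\begin{enumerate}
\item[(i)] $V(ax)\subseteq V(x)$ for every integer $a$.
\item[(ii)] $(K^r)!\,x\in V(x)+\Z^r$.
\item[(iii)] If $y\in V(x)+\Z^r$, then $\|jx+y\|\le r/(2K)$ for some $j\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{short}]
Assertion (i) holds because $\Z ax\subseteq\Z x$. By Dirichlet's principle,
$dx\in V(x)+\Z^r$ for some $d\in\{1,\dots,K^r\}$, and multiplying by the integer
$(K^r)!/d$ gives (ii). For (iii), choose a basis $v_1,\dots,v_s$ of $V(x)$ among the
vectors of $\Z x+\Z^r$ of norm at most $1/K$, and write $y\equiv\sum t_lv_l$ modulo
$\Z^r$. Rounding each $t_l$ to a nearest integer moves the sum by at most
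$s/(2K)\le r/(2K)$, and turns it into an element of $\Z x+\Z^r$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $r,K,L,H$ be positive integers, and put $D=L\cdot(K^r)!$ and $Q=(KD^r)^r$. For every
$\alpha\in\R^r$ we have $\|n\alpha\|\le3r/K$ for some integer $n$ of one of the forms
\[
Hq+1,\qquad HD^i(Lj+1),\qquad HD^r,
\]
where $1\le q\le Q$, $1\le j\le Q$ and $1\le i\le r-1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{key}]
We first replace $H\alpha$ by a rational point. Dirichlet's principle with $M=KD^r$ gives
$m\in\{1,\dots,Q\}$ and $\beta\in\frac1m\Z^r$ such that $|H\alpha-\beta|\le1/(KD^rm)$.
Hence
\begin{equation}\label{approx}
|cH\alpha-c\beta|\le2/K\qquad\text{whenever }0\le c\le2D^rm.
\end{equation}
By Lemma \ref{short}\,(i), the subspaces $V_i=V(LD^{i-1}\beta)$, $1\le i\le r$, decrease.
We complete them into a chain
\[
\R^r=V_0\supseteq V_1\supseteq\dots\supseteq V_r\supseteq V_{r+1}=\{0\}.
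\]
Since $D^i=(K^r)!\,LD^{i-1}$, Lemma \ref{short}\,(ii) shows that
\begin{equation}\label{in}
D^i\beta\in V_i+\Z^r\qquad\text{for }1\le i\le r.
\end{equation}
The chain has $r+2$ terms and only $r+1$ dimensions are available, so $V_i=V_{i+1}$ for
some $i\in\{0,\dots,r\}$.

\smallskip
\textbf{Case 1:} $i=0$. Then $V(\beta)\supseteq V(L\beta)=\R^r$, so Lemma
\ref{short}\,(iii) gives an integer $q$ with $\|q\beta+\alpha\|\le r/(2K)$. As
$m\beta\in\Z^r$, we may take $1\le q\le m$. Put $c=q$ and $n=Hc+1$.

\smallskip
\textbf{Case 2:} $1\le i\le r-1$. By \eqref{in}, $D^i\beta$ belongs to
$V_{i+1}+\Z^r=V(LD^i\beta)+\Z^r$. So Lemma \ref{short}\,(iii) gives an integer $j$ with
$\|D^i(Lj+1)\beta\|\le r/(2K)$, and again we may take $1\le j\le m$. Put $c=D^i(Lj+1)$ and
$n=Hc$.

\smallskip
\textbf{Case 3:} $i=r$. Then $V_r=\{0\}$, so $\|D^r\beta\|=0$ by \eqref{in}. Put $c=D^r$
and $n=Hc$.

\smallskip
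In each case $n$ has the required form, and $c\le2D^rm$ because $L\le D$. Therefore
\eqref{approx} yields $\|n\alpha\|\le r/(2K)+2/K\le3r/K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(1)]
Let $\alpha\in\R^r$ and $N\ge1$. Lemma \ref{key} with $K=N$, $L=L_N$ and $H=H_N$ provides
$n\in B_{N,0}\cup\dots\cup B_{N,r}$ with $\|n\alpha\|\le3r/N$. Thus
$\inf_{n\in S}\|n\alpha\|=0$.
\end{proof}

\section{Proof of Theorem \ref{main}: non-recurrence}\label{nonrec}

It remains to find, for each $i$, one rotation for which $\bigcup_NB_{N,i}$ is not
recurrent.

\begin{proposition}\label{avoid}
Let $H_N$, $\Delta_N$ and $L_N\ge2$ be positive integers, and let $F_N$ be non-empty
finite sets of positive integers $(N\ge1)$. Suppose that $H_1\ge6$ and
$H_{N+1}\ge\max(2H_N,\,6\max F_N)$ for all $N$, and that either
\begin{enumerate}
\item[(a)] $F_N\subseteq H_N\Z+1$ for all $N$, or
\item[(b)] $F_N\subseteq H_N\Delta_N(L_N\Z+1)$ for all $N$.
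\end{enumerate}
Then there is $\mu\in\T$ such that $|\mu^n-1|\ge1$ for every $n\in\bigcup_NF_N$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{avoid}]
Put $t_N=0$ in case (a), and $t_N=\lfloor L_N/2\rfloor/(L_N\Delta_N)$ in case (b). Start
from $\theta_0=1/2$, and let $\theta_N$ be a point of $(t_N+\Z)/H_N$ nearest to
$\theta_{N-1}$. Then $|\theta_N-\theta_{N-1}|\le1/(2H_N)$. Summing geometric series, we
see that $\theta_N$ converges to some $\theta$, and that
\[
|\theta_N-\tfrac12|\le1/H_1\le\tfrac16,\qquad|\theta-\theta_N|\le1/H_{N+1}.
\]
Let $n\in F_N$. Modulo $1$, the number $n\theta_N$ equals $\theta_N$ in case (a) and
$\lfloor L_N/2\rfloor/L_N$ in case (b). Both lie in $[\frac13,\frac23]$, so
\[
\|n\theta\|\ge\|n\theta_N\|-n/H_{N+1}\ge\tfrac13-\tfrac16=\tfrac16 .
\]
Hence $\mu=e^{2\pi i\theta}$ satisfies $|\mu^n-1|\ge2\sin(\pi/6)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,(2)]
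Every element of $B_{N,i}$ is at most $2D_N^{\,r}Q_NH_N$, so the growth conditions of
Proposition \ref{avoid} hold for $F_N=B_{N,i}$. We are in case (a) if $i=0$, and in case
(b) with $\Delta_N=D_N^{\,i}$ if $1\le i\le r$. This gives $\mu_0,\dots,\mu_r$. Then
$\max_i|\mu_i^n-1|\ge1$ for every $n\in S$, so $S$ is not $(r+1)$-Bohr.
\end{proof}

This completes the proof of Theorem \ref{main}, and with it that of Theorem \ref{thGR}.

\section{Final remarks}\label{final}

\subsection{Other choices of the parameters}
In deducing Theorem \ref{thGR} we let $\Delta_{N,A}$ depend only on $N$ and $|A|$. This is
not necessary. It is enough to keep $\Delta_{N,A}=D_N^{\,r-|A|}$ for one set $A$ of each
cardinality $0,\dots,r-1$. The other $\Delta_{N,A}$ can be arbitrary positive integers, for
instance chosen so that all of them are distinct. The resulting set contains $S$, so it is
$r$-Bohr. If $(H_N)$ grows fast enough, Proposition \ref{avoid} applies to each of its
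$2^{r-1}+1$ families of blocks, so it is not $(2^{r-1}+1)$-Bohr.

In the other direction, the number $r+1$ of families in Theorem \ref{main} cannot be
lowered: a union of $r$ families as in Proposition \ref{avoid} is never $r$-Bohr.

\subsection{Back to Question \ref{q}}
As in \cite{GR}, one obtains Bohr sets by letting the dimension vary with $N$. If the
blocks of index $N$ are built with $r=r_N$, where $r_N\to\infty$ and $r_N/N\to0$, their
union is a Bohr set by Lemma \ref{key}. With our parameters it is also a recurrence set,
so it does not answer Question \ref{q}. To see this, drop the index $N$ and put
\[
s_k=H(D+D^2+\dots+D^{2k}),\qquad0\le k\le(r-1)/2,
\]
with $s_0=0$. For $k<l$ we have $s_l-s_k=HD^{2k+1}(Lj+1)$, where
$j=(D+\dots+D^{2(l-k)-1})/L$ is an integer between $1$ and $Q$. Thus $s_l-s_k$ lies in the
block $B_{N,2k+1}$. Now let $f$ be a continuous self-map of a compact metric space, let $x$
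be a point and let $\varepsilon>0$. When $r$ is large, two of the $\lceil r/2\rceil$ points
$f^{s_k}(x)$ are within $\varepsilon$ of each other, which proves recurrence. It is asked
in \cite{GR} whether some other choice of the parameters gives a Bohr set which is not a
recurrence set. We do not settle this.

\end{document}
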